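\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\usepackage{float}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{Computing EF1 Allocations without Loss of Nash Welfare in\\ Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among agents with additive valuations. An allocation of maximum Nash welfare is envy-free up to one good (EF1) but is NP-hard to find. The known polynomial-time methods for making an approximate solution EF1 guarantee only about half of its welfare. We show that no loss is necessary. A strongly polynomial algorithm turns any allocation into a complete EF1 allocation with at least the same Nash welfare. Requiring EF1 therefore does not affect the approximability of Nash welfare, and the best ratio attainable together with exact EF1 drops from about $2.89$ to below $e^{1/e}\approx1.445$.

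We also compute an allocation that is exactly EF1 and fractionally Pareto optimal up to a factor $1+\varepsilon$, in time polynomial in the input length and $1/\varepsilon$. As an application of the conversion, we raise the approximation of EF2X that can be computed together with exact EF1 from $0.707$ to $0.78$.
\end{abstract}

\section{Introduction}

We consider the problem of dividing indivisible goods fairly and efficiently among agents with additive valuations. Fairness means \emph{envy-freeness up to one good} (EF1): whenever an agent prefers another bundle to its own, deleting a suitable good from that bundle removes the preference~\cite{budish,lipton}. Efficiency is measured by the \emph{Nash welfare}, the geometric mean of the utilities.

Caragiannis et al.~\cite{mnw} proved that maximizing Nash welfare yields EF1. The maximization problem is APX-hard~\cite{lee}, however, and an allocation can be arbitrarily close to optimal without being EF1. Polynomial-time algorithms have so far compromised on one of the two goals. Barman, Krishnamurthy, and Vaish~\cite{bkv} obtain a $1.45$-approximation that is only approximately EF1. Viswanathan~\cite{vis} obtains a ratio below $e^{1/e}$, with no EF1 guarantee. In the other direction, Barman and Suzuki~\cite{bs} make any given allocation exactly EF1 while keeping a fraction $e^{-2/e}\approx1/2.08$ of its Nash welfare, and Lim and Teh~\cite{limteh} keep a fraction $1/2-\varepsilon$. Both conversions apply in more general models, but we know of no earlier one that keeps substantially more for additive valuations. The resulting approximation ratio under exact EF1 is about $2e^{1/e}\approx2.89$. It has thus been unknown whether EF1, which costs no Nash welfare given unlimited time, costs any in polynomial time. We prove that it does not.

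\subsection{Contributions}

\begin{itemize}[leftmargin=*,itemsep=3pt,topsep=3pt]
\item \textbf{Lossless conversion to EF1 (Theorems~\ref{thm:correct} and~\ref{thm:time}).} Given any allocation, a deterministic strongly polynomial algorithm finds a complete EF1 allocation whose Nash welfare is at least as large. The number of agents is part of the input.
\item \textbf{Nash welfare under EF1 (Corollary~\ref{cor:approx}).} Every approximation algorithm for additive Nash welfare can be made to return EF1 allocations with the same ratio. In particular, exact EF1 is compatible with a randomized $(e^{1/e}-c)$-approximation for a constant $c>0$.
\item \textbf{Exact EF1 with approximate Pareto optimality (Theorem~\ref{thm:po}).} An allocation that is EF1 and fractionally Pareto optimal up to a factor $1+\varepsilon$ can be found in time polynomial in the input length and $1/\varepsilon$. The earlier scheme~\cite{bkv} relaxes both properties. We do not obtain exact Pareto optimality.
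\item \textbf{Exact EF1 with approximate EF$k$X (Theorem~\ref{thm:efkx}).} Amanatidis et al.~\cite{akmv} combine EF1 with a $(\sqrt{4k^2+1}-1)/(2k)$ approximation of envy-freeness up to any $k$ goods in pseudo-polynomial time. We come arbitrarily close to this factor in polynomial time and keep EF1 exact.
\end{itemize}

\subsection{Technical overview}

\paragraph{From approximate optimization to exact fairness.}
We build on two ideas that Hu, Mei, and Zhang~\cite{hmz} use to compute EF1 allocations under budget constraints. First, deleting the best good of a set removes at least a $1/m$ fraction of its value, where $m$ is the number of goods. An approximate bound on the value of a set can therefore certify exact EF1, and the remaining violations are left to a combinatorial repair. Second, updates with arbitrarily small gains can be counted by charging them to a fixed set of thresholds of polynomial size. In~\cite{hmz} no utility ever decreases. Here some agents must lose, and the main task is to control the product of the utilities.

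\paragraph{Repairing a nearly optimal allocation.}
Suppose that EF1 fails although no transfer of a good improves the Nash welfare much. Apart from negligible goods, the offending bundle then consists of goods of almost equal value to both agents involved. We split it into a \emph{core} and one extra good, the \emph{token}. Tokens are passed to envious agents and cores are never broken up, so this repair ends quickly. A pass may lose a little welfare, and an analysis by single transfers would let these losses grow exponentially. We avoid the growth by comparing each pass with a chain of transfers applied to the \emph{starting} allocation. The total loss is then at most a polynomial multiple of a gain that we can find.

\paragraph{Paying for the repair.}
If the repaired allocation is no worse than the input, we stop. Otherwise we undo the repair and take the gain. In that case the loss exceeded everything gained so far, so the accumulated surplus grows by a factor $1+1/\mathrm{poly}(n,m)$. Moreover, each such round with a small surplus can be charged to a threshold determined by the ratio of two values of one agent. There are $O(nm^2)$ thresholds, which gives strong polynomiality.

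\subsection{Related work}

\paragraph{Nash welfare and envy.}
The first constant-factor approximation of additive Nash welfare is due to Cole and Gkatzelis~\cite{cg}. Conitzer et al.~\cite{group} show that allocations which no single transfer improves satisfy group versions of EF1 and can be found in pseudo-polynomial time. Stopping such a search when the gains become small makes it polynomial but can destroy EF1; see~\cite{akmv}. Caragiannis, Gravin, and Huang~\cite{cgh} and Feldman, Mauras, and Ponitka~\cite{fmp} study conversions to the stronger notion EFX and its approximations. There some loss of Nash welfare is unavoidable.

\paragraph{EF1 and Pareto optimality.}
Computing an EF1 and Pareto optimal allocation in polynomial time is the first open problem in the survey~\cite{survey}. Pseudo-polynomial algorithms are known~\cite{bkv,mg}. For a fixed number of agents, Mahara~\cite{mahara} gives a polynomial-time algorithm whose output also approximates Nash welfare within $e^{1/e}$. Section~\ref{sec:po} uses the price framework of~\cite{bkv}.

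\paragraph{Constrained allocations.}
Lim and Teh~\cite{limteh} extend the algorithm of~\cite{hmz} to agent-specific sizes, and they too count updates by thresholds that are independent of the run. Their welfare conversion also provides an approximate form of EFX, for which the factor $1/2$ is tight.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation. The conversion is described and proved correct in Section~\ref{sec:alg}, and its running time is bounded in Section~\ref{sec:time}. Section~\ref{sec:po} treats Pareto optimality and Section~\ref{sec:efkx} treats EF$k$X. Appendix~\ref{app} collects the standard matching arguments that we use.

\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a value $v_i(g)\in\mathbb Q_{\ge0}$ for each good, and $v_i(S)=\sum_{g\in S}v_i(g)$. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$. An \emph{allocation} $X=(X_i)_{i\in N}$ consists of disjoint subsets of $M$. The unallocated goods form the \emph{charity}, and $X$ is \emph{complete} if the charity is empty.

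The \emph{residual} of a nonempty set $S$ is $f_i(S)=v_i(S)-\max_{g\in S}v_i(g)$, and $f_i(\varnothing)=0$. As in~\cite{hmz}, we repeatedly use that for nonempty $S$,
\begin{equation}\label{eq:slack}
f_i(S)\le\Bigl(1-\frac1{|S|}\Bigr)v_i(S)\le\Bigl(1-\frac1m\Bigr)v_i(S).
\end{equation}

\begin{definition}[EF1]
Agent $i$ \emph{strongly envies} the bundle $X_j$ if $f_i(X_j)>v_i(X_i)$. An allocation is EF1 if no agent strongly envies any bundle.
\end{definition}

The \emph{Nash product} of $X$ is $P(X)=\prod_i v_i(X_i)$, and its Nash welfare is $P(X)^{1/n}$. We call $X$ \emph{positive} if $P(X)>0$, which forces $m\ge n$. In a positive allocation, the \emph{share} of a good $g\in X_j$ is $v_j(g)/v_j(X_j)$. Let $s(X)$ be the smallest share of an allocated good.

If a positive allocation exists, let $X^{\mathrm{mat}}$ maximize $P$ among the allocations that give one good to each agent. It can be computed in strongly polynomial time (Appendix~\ref{app}). Keeping only the best good of each bundle shows that
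\begin{equation}\label{eq:mat}
P(X)\le m^nP(X^{\mathrm{mat}})\qquad\text{for every allocation }X.
\end{equation}
We also need the standard guarantees of envy-cycle elimination.

\begin{lemma}[Completion~\cite{lipton}]\label{lem:complete}
Given an EF1 allocation $X$, one can compute in strongly polynomial time a complete EF1 allocation $X'$ with $v_i(X'_i)\ge v_i(X_i)$ for all $i$. Each bundle of $X'$ is either a bundle of $X$ or a set $S+g$, where $g$ is in the charity of $X$ and $v_i(S)\le v_i(X'_i)$ for all $i$.
\end{lemma}

\section{An algorithm for lossless EF1 conversion}\label{sec:alg}

A single agent can take all goods, so we assume $n\ge2$ in this section and the next. The algorithm works in rounds. A round tries to repair the current allocation and records possible improvements along the way.

\subsection{The structure of an EF1 violation}

The first lemma is a quantitative form of the transfer argument of Caragiannis et al.~\cite{mnw}.

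\begin{lemma}[Violating bundles are nearly uniform]\label{lem:uniform}
Let $X$ be positive and let $i$ strongly envy $X_j$, where $|X_j|=k+1$ and all shares in $X_j$ are positive. Let $\lambda\ge0$, and suppose that no transfer of one good from $X_j$ to $i$ multiplies $P$ by more than $1+\lambda$. Then $\lambda>0$. If all shares in $X_j$ exceed $24m^2\lambda$, then every $g\in X_j$ satisfies
\[
\Bigl|\frac{v_j(g)}{v_j(X_j)}-\frac1{k+1}\Bigr|\le4m^2\lambda,
\qquad
\Bigl|\frac{v_i(g)}{v_i(X_i)}-\frac1k\Bigr|\le40m^3\lambda.
\]
\end{lemma}
\begin{proof}
Strong envy implies $k\ge1$. Let $z_g$ be the share of $g$ and let $x_g=v_i(g)/v_i(X_i)$. By hypothesis $(1+x_g)(1-z_g)\le1+\lambda$, that is,
\begin{equation}\label{eq:transfer}
x_g\le\frac{z_g+\lambda}{1-z_g}.
\end{equation}
Let $g^*$ have the largest share $z$. Then $1/m\le z<1$, and $z_g\le1/2$ for $g\ne g^*$. Strong envy gives
\[
\sum_{g\ne g^*}\frac{z_g}{1-z}=1<\sum_{g\ne g^*}x_g\le\sum_{g\ne g^*}\frac{z_g}{1-z_g}+2m\lambda.
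\]
Since $\frac1{1-z}-\frac1{1-z_g}\ge z-z_g$, we obtain $\sum_{g\ne g^*}z_g(z-z_g)<2m\lambda$. In particular, $\lambda>0$.

Now assume the bound on the shares and put $\mu=4m^2\lambda<1/6$. One of $z_g$ and $z-z_g$ is at least $1/(2m)$, so the other is at most $\mu$. As $z_g>\mu$, we have $z-z_g\le\mu$. All shares therefore lie within $\mu$ of their average $1/(k+1)$, and none exceeds $2/3$. The derivative of $y/(1-y)$ is at most $9$ on $[0,2/3]$, so \eqref{eq:transfer} gives $x_g\le1/k+9\mu+3\lambda\le1/k+10\mu$. By strong envy, any $k$ of the numbers $x_g$ sum to more than $1$. Hence $x_g>1-(k-1)(1/k+10\mu)\ge1/k-10m\mu$.
\end{proof}

\subsection{The conversion algorithm}

\paragraph{Cores and tokens.}
A round starts from a positive allocation $Y$ with $s(Y)>0$ and modifies a copy $X$ of it. During the round an agent $a$ may be \emph{marked} once, as a \emph{donor} or as a \emph{receiver}. A donor selects a good $e_a\in Y_a$ of least value to it as a \emph{token}, and its \emph{core} is $C_a=Y_a-e_a$. The \emph{order} of this token is $|C_a|$. The core of a receiver is $C_a=Y_a$. In both cases we write $t_a=v_a(C_a)$.

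The sets $C_a$ and the numbers $t_a$ stay fixed during the round, although cores and tokens change hands. In $X$, an unmarked agent $a$ holds $Y_a$. A marked agent $a$ holds one core, worth at least $t_a$ to it, and at most one token.

\paragraph{Arcs and chains.}
An \emph{arc} is a triple $(b,S,a)$, where $a$ and $b$ are distinct marked agents and
\[
S\subseteq Y_b,\qquad|S|=|C_b|,\qquad v_a(S)>t_a.
\]
It \emph{carries} $S$ from its \emph{tail} $b$ to its \emph{head} $a$. Each receiver is the head of a designated \emph{entry arc}, whose tail was marked earlier. Each donor is the tail of a designated \emph{exit arc}, whose head is a receiver or a donor marked earlier.

The \emph{chain} of an arc $\alpha$ is the following sequence of arcs. Start with $\alpha$. While the first tail is a receiver, prepend its entry arc. This stops at a donor $d$. Then, while the last head is a donor other than $d$, append its exit arc. By the order of marking, both loops stop and all tails in the chain are distinct.

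Apply to $Y$ the fractional move in which each arc $(b,S,a)$ of the chain sends a $1/|S|$ fraction of every good of $S$ from $b$ to $a$. Let $U_c$ be the resulting utility of agent $c$. It is positive, because a donor keeps a whole good and a receiver on the chain is the head of an arc. The \emph{chain allocation} of $\alpha$ is obtained from $Y$ by sending along each arc $(b,S,a)$ a single good $g\in S$ that maximizes
\begin{equation}\label{eq:round}
v_a(g)/U_a-v_b(g)/U_b.
\end{equation}

\begin{algorithm}[H]
\caption{One round on an allocation $Y$}\label{alg:round}
\small
Set $X=Y$, leave all agents unmarked, and record $Y$. Repeat the following steps.
\begin{enumerate}[leftmargin=*,label=\arabic*.,itemsep=3pt,parsep=0pt,topsep=6pt]
\item If $X$ is EF1, return $X$. Otherwise choose an agent $i$ that strongly envies a bundle $X_j$. Record every allocation obtained from $X$ by moving one good from $X_j$ to $i$.
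\item If $j$ is unmarked, mark it as a donor with exit arc $(j,Y_j-h,i)$, where $h$ is its most valuable good in $Y_j$. Let $C_b$ be the core held by $j$. If $i$ is unmarked, mark it as a receiver with entry arc $(b,C_b,i)$. Record the chain allocation of $(b,C_b,i)$. If $j$ has just been marked, also record the chain allocation of its exit arc.
\item Abort the round unless $j$ holds a token of order $|C_b|$ and $i$ holds no token.
\item Move the token of $j$ to $i$. We say from now on that $i$ has \emph{inspected} $C_b$.
\item Draw an edge from each marked agent to the holder of every core that it has inspected and strictly prefers to the core it holds. While this graph has a cycle, let each agent on the cycle take the core of its successor, and redraw the graph. Tokens stay with their holders.
\end{enumerate}
\end{algorithm}

The triples in Step~2 are arcs. Each carries a set $S$ that contains all but at most one good of $X_j$, so $v_i(S)\ge f_i(X_j)>v_i(X_i)\ge t_i$. This also shows that $b\ne i$. The \emph{gain} of the round is the number $\gamma\ge0$ for which the best recorded allocation has Nash product $(1+\gamma)P(Y)$.

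\paragraph{Spending the surplus.}
Lemma~\ref{lem:uniform} needs a lower bound on the shares. The main algorithm therefore sets aside any good whose share is small compared with the welfare already gained. These goods are handed out again at the end.

\begin{algorithm}[H]
\caption{Converting an allocation $A$ to EF1}\label{alg:main}
\small
\begin{enumerate}[leftmargin=*,label=\arabic*.,itemsep=3pt,parsep=0pt,topsep=6pt]
\item If $P(A)=0$, output the completion of the empty allocation given by Lemma~\ref{lem:complete}. Otherwise let $Y$ be whichever of $A$ and $X^{\mathrm{mat}}$ has the larger Nash product, and fix $P_0=P(Y)$. The \emph{surplus} of the current allocation is $G=P(Y)/P_0-1$.
\item While some allocated good has share at most $\min\{G,1\}/(4m)$, discard it to the charity.
\item Run Algorithm~\ref{alg:round} on $Y$. If it returns $Z$ with $P(Z)\ge P_0$, output the completion of $Z$.
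\item Otherwise the round \emph{fails}. Replace $Y$ by the best recorded allocation and go to Step~2.
\end{enumerate}
\end{algorithm}

\subsection{Correctness}

Call an arc $(b,S,a)$ \emph{$\rho$-flat} if, for both $c=a$ and $c=b$, the values $v_c(g)$ with $g\in S$ differ by at most $\rho t_c$. Suppose that the tail $b$ is a donor, and put $k=|S|$. Then $S=Y_b-h$ for a good $h$, whose share in $Y$ we denote by $z_h$. The \emph{retention} of the arc is
\[
r=\Bigl(1+\frac1k\Bigr)\Bigl(1-\frac{v_b(S)}{k\,v_b(Y_b)}\Bigr)=1+\frac{(k+1)z_h-1}{k^2}.
\]
The exit arc of $b$ omits a good of largest share $z_{\max}\ge1/(k+1)$. An arc carrying $C_b$ omits a good of smallest share $z_{\min}\ge1-kz_{\max}$. Their retentions thus satisfy
\begin{equation}\label{eq:retention}
r_{\mathrm{exit}}\ge1,\qquad1-r_{\mathrm{core}}\le k(r_{\mathrm{exit}}-1).
\end{equation}

\begin{lemma}[Gain of a chain]\label{lem:chain}
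Let $\alpha=(b,S,i)$ be an arc and let $k=|S|$. Suppose that all arcs of its chain are $\rho$-flat with $\rho\le1/18$, that all arcs before $\alpha$ carry $k$ goods, and that the first arc has retention $r\ge2/3$. Then the chain allocation $Y'$ satisfies
\[
\frac{P(Y')}{P(Y)}\ge r\cdot\frac{k+v_i(S)/t_i}{k+1}\cdot e^{-81n\rho^2}.
\]
\end{lemma}
\begin{proof}
We first evaluate the fractional move. For an arc $\beta=(c,S',a)$, let $k_\beta=|S'|$ and $x_\beta=v_a(S')/(k_\beta t_a)>1/k_\beta$. Its head gains $x_\beta t_a$. If its tail $c$ is a donor and $r_\beta$ is its retention, then $c$ keeps the value
\[
R_c=\frac{r_\beta}{1+1/k_\beta}\,v_c(Y_c).
\]
We have $R_c\le t_c$, because $c$ gives up at least the value of its least valuable good. So if $c$ is also the head of an arc $\beta'$, then $U_c\ge R_c(1+x_{\beta'})$.

A receiver $c$ can only be the tail of $\alpha$ or of an earlier arc. It then gives up $t_c/k$ and obtains more than $t_c/k$ through its entry arc. Hence $U_c\ge v_c(Y_c)$ for every receiver, and $U_c\ge(1+x_{\beta'})v_c(Y_c)$ if the receiver $c$ is the head of the last arc $\beta'$. The heads of $\alpha$ and of the later arcs are distinct, so multiplying these bounds gives
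\[
\frac{\prod_cU_c}{P(Y)}\ge r\,\frac{1+x_\alpha}{1+1/k}\prod_{\beta\text{ after }\alpha}r_\beta\,\frac{1+x_\beta}{1+1/k_\beta}\ge r\,\frac{k+v_i(S)/t_i}{k+1}.
\]
The last step uses \eqref{eq:retention}, as the arcs after $\alpha$ are exit arcs.

Now write $v_c(Y'_c)=(1+y_c)U_c$. On each arc the maximum of \eqref{eq:round} is at least its average, so $\sum_cy_c\ge0$. An agent $c$ on the chain lies on at most three arcs and has $U_c\ge t_c/3$. Flatness therefore gives $|y_c|\le9\rho\le1/2$, and $y_c=0$ off the chain. Since $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$, we have $\sum_c\ln(1+y_c)\ge-81n\rho^2$.
\end{proof}

The following constant and set of thresholds appear only in the analysis:
\[
K=10^{11}n^3m^{10},\qquad
\Sigma=\Bigl\{\frac{v_a(g)}{v_a(h)},\ 1-\frac{v_a(g)}{v_a(h)}\ :\ a\in N,\ g,h\in M,\ 0<v_a(g)\le v_a(h)\Bigr\}.
\]

\begin{lemma}[A small gain implies a cheap repair]\label{lem:round}
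Every round ends after $O(n^4)$ iterations. If $Y$ is not EF1, then $\gamma>0$. If in addition $\gamma\le s(Y)/K$, then the round returns an EF1 allocation $Z$, and there is $\sigma\in\Sigma$ with
\[
P(Z)\ge(1-n\sigma)P(Y)\qquad\text{and}\qquad\sigma\le\frac{K\gamma}{2n}.
\]
\end{lemma}
\begin{proof}
Each rotation in Step~5 of Algorithm~\ref{alg:round} gives its participants strictly better cores, so a round has at most $n^2$ rotations. At most $n^2$ iterations let an agent inspect a core for the first time. Any other iteration that reaches Step~4 leaves the acyclic graph of Step~5 unchanged and moves a token backwards along one of its edges. There are at most $n$ tokens, so at most $n^2$ such iterations occur in a row. This gives $O(n^4)$ iterations. If $Y$ is not EF1, then Lemma~\ref{lem:uniform}, applied to the first iteration with $\lambda=\gamma$, shows that $\gamma>0$.

Now let $0<\gamma\le s(Y)/K$, and set
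\[
\theta=20m^2\gamma,\qquad\lambda=4n\theta,\qquad\rho=240m^3\lambda=19200\,nm^5\gamma.
\]
The choice of $K$ gives $\rho\le s(Y)/(10^6n^2m^5)$ and $81n\rho^2\le\gamma$. In particular,
\begin{equation}\label{eq:second}
(1+\gamma)e^{81n\rho^2}\le1+4\gamma.
\end{equation}
In an iteration, let $i,j,b$ be as in Algorithm~\ref{alg:round}, let $k=|C_b|$, and let $B$ be the bundle $X_j$ chosen in Step~1. We prove by induction that no iteration aborts and that each has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $|v_i(g)/t_i-1/k|\le\rho/2$ for all $g\in B$.
\item $v_i(C_b)\le(1+\theta)t_i$.
\item The values $v_b(g)$ with $g\in Y_b$ differ by at most $\rho t_b$.
\item If $b$ is a receiver, its entry arc carries $k$ goods. If $b$ is a donor, the arcs carrying $C_b$ have retention at least $1-4m\gamma$.
\end{enumerate}
Fix an iteration and assume these claims for all earlier ones. By (a) and (c), all entry and exit arcs created earlier are $\rho$-flat.

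\smallskip\noindent\emph{The state at the start of the iteration.}
By (b), every marked agent $a$ holds a core worth between $t_a$ and $(1+\theta)t_a$ to it. Suppose that $a$ holds a token $e$ of order $q$. Every token is passed in the iteration that creates it, so $a$ took $e$ from a strongly envied bundle $C+e$ with $|C|=q$. By \eqref{eq:slack} and (b),
\[
t_a<f_a(C+e)\le v_a(e)+f_a(C)\le v_a(e)+(1-1/q)(1+\theta)t_a,
\]
and hence
\begin{equation}\label{eq:token}
v_a(e)\ge(1/q-\theta)t_a.
\end{equation}
The donor $d$ that created $e$ has $v_d(Y_d)\le(1+1/q)t_d$. Consequently,
\begin{equation}\label{eq:loss}
\frac{P(X)}{P(Y)}\ge\prod_{\text{tokens }e}\frac{1+v_a(e)/t_a}{1+1/q},
\end{equation}
where $a$ is the holder and $q$ the order of $e$. By \eqref{eq:token}, the product is at least $1-n\theta$. Each transfer recorded in Step~1 thus multiplies $P(X)$ by at most $(1+\gamma)/(1-n\theta)\le1+\lambda$.

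By (a) and (b), every marked agent $a$ has $v_a(X_a)\le3t_a$. The same bound holds for agents marked in this iteration. So a good of $B\cap Y_j$ has share at least $s(Y)/3$ in $X$. Any other good of $B$ lay in a bundle that $j$ strongly envied in an earlier iteration, and by (a) its share is at least $1/(6m)$. Both bounds exceed $24m^2\lambda=\rho/(10m)$, so Lemma~\ref{lem:uniform} applies. It shows that
\begin{equation}\label{eq:flat}
\text{for }c\in\{i,j\},\text{ the values }v_c(g)\text{ with }g\in B\text{ differ by at most }\rho t_c.
\end{equation}

\smallskip\noindent\emph{A token held by $j$ has order $k$.}
This is immediate if $j$ has just been marked. Otherwise let $j$ hold a token $e$ of order $q$. By (a) and (b), the ratio $v_j(e)/v_j(C_b)$ is within $\rho$ of $1/q$, so the share of $e$ is within $\rho$ of $1/(q+1)$. By Lemma~\ref{lem:uniform}, it is also within $\rho$ of $1/(k+1)$. Since $q,k<m$ and $2\rho<1/m^2$, we have $q=k$.

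\smallskip\noindent\emph{Properties (c) and (d).}
These depend only on $b$, so we may assume that $C_b$ has not been inspected before. Then $C_b$ has never moved, $j=b$, and $j$ has never passed a token. If $j$ is a receiver, it still holds the token that it obtained when it was marked. The order of that token is the number of goods on its entry arc, so (d) follows from the previous paragraph. If $j$ is a donor, it has just been marked. In both cases $Y_b\subseteq B$, and \eqref{eq:flat} gives (c).

It remains to prove (d) for a new donor. Its exit arc is $\rho$-flat by \eqref{eq:flat} and is the first arc of its own chain. The chain allocation was recorded, so Lemma~\ref{lem:chain} and \eqref{eq:second} give $r_{\mathrm{exit}}\le1+4\gamma$. Now (d) follows from \eqref{eq:retention}.

\smallskip\noindent\emph{Property (b).}
The arc $\alpha=(b,C_b,i)$ is $\rho$-flat by \eqref{eq:flat} and (c). Every arc before it in its chain carries a core inspected in an earlier iteration. Applying (d) backwards along the chain shows that these arcs carry $k$ goods each and that the first arc has retention at least $1-4m\gamma$. Lemma~\ref{lem:chain} and \eqref{eq:second} yield
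\[
1+\frac{v_i(C_b)/t_i-1}{k+1}\le\frac{1+4\gamma}{1-4m\gamma}\le1+20m\gamma.
\]
As $k+1\le m$, this proves (b).

\smallskip\noindent\emph{The iteration does not abort.}
If $j$ held no token, then \eqref{eq:slack} and (b) would give $f_i(B)\le(1-1/m)(1+\theta)t_i\le t_i$. If $i$ held a token, then \eqref{eq:token} would give $v_i(X_i)\ge(1+1/m-\theta)t_i>v_i(C_b)\ge f_i(B)$. Both contradict strong envy. So $B$ consists of $C_b$ and a token of order $k$, and $t_i\le v_i(X_i)\le(1+\theta)t_i$. Lemma~\ref{lem:uniform} now gives $|v_i(g)/t_i-1/k|\le\rho/6+2\theta\le\rho/2$ for $g\in B$. This is (a), and the induction is complete.

\smallskip\noindent\emph{The final loss.}
The round returns an EF1 allocation $Z$. Consider a token $e$ of order $q$ and its final holder $a$. Let $h$ be the most valuable good for $a$ in the bundle from which $a$ last took $e$. That bundle had $q+1$ goods and residual above $t_a$, so $v_a(h)>t_a/q$. Put $\sigma_e=1-v_a(e)/v_a(h)$. By (a), we have $\sigma_e\in\Sigma$ and $\sigma_e\le m\rho\le K\gamma/(2n)$. Moreover, $v_a(e)/t_a\ge(1-\sigma_e)/q$. With $\sigma=\max_e\sigma_e$, inequality \eqref{eq:loss} for the final state gives $P(Z)\ge(1-\sigma)^nP(Y)\ge(1-n\sigma)P(Y)$.
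\end{proof}

\begin{theorem}[Correctness]\label{thm:correct}
For every allocation $A$, Algorithm~\ref{alg:main} stops and outputs a complete EF1 allocation with Nash product at least $P(A)$.
\end{theorem}
\begin{proof}
The case $P(A)=0$ is immediate. Otherwise the surplus starts at zero. Since $(1+G)\min\{G,1\}\le2G$, a discard changes a surplus $G\ge0$ to
\begin{equation}\label{eq:discard}
G'\ge\Bigl(1-\frac1{2m}\Bigr)G.
\end{equation}
Step~4 does not decrease the surplus, so $G\ge0$ throughout. Hence $Y$ stays positive, and $s(Y)>0$ after Step~2.

All allocations recorded in a round use the same goods as $Y$, so there are at most $m$ discards in total. In a failed round $Y$ is not EF1, since otherwise $Y$ itself would be accepted. By Lemma~\ref{lem:round}, each failed round strictly increases $P(Y)$. The algorithm therefore stops. By Lemma~\ref{lem:complete}, its output is complete and EF1 and has Nash product at least $P_0\ge P(A)$.
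\end{proof}

\section{Running time}\label{sec:time}

We count the failed rounds in two groups, according to the surplus with which they start.

\begin{theorem}[Strongly polynomial running time]\label{thm:time}
Algorithm~\ref{alg:main} makes $O(n^4m^{14})$ rounds and is strongly polynomial.
\end{theorem}

We have not tried to optimize the exponents. The gain of a round has no positive lower bound in terms of $n$ and $m$. For example, let two identical agents value three goods at $H$, $H+1$, and $H+1$, and give the first good to one agent and the rest to the other. This violates EF1, yet no allocation multiplies the Nash product by more than $1+1/(2H)$. The available gain is, however, comparable to the threshold $1-H/(H+1)\in\Sigma$. We show that every failed round with small surplus can be charged to such a threshold.

\subsection{Bounding rounds with small surplus by thresholds}

\begin{lemma}[Small surplus]\label{lem:small}
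At most $16nm^4K$ failed rounds start with $G<1$.
\end{lemma}
\begin{proof}
We charge each such round to a number $\xi\in\Sigma$ with
\begin{equation}\label{eq:charge}
G<4m\xi\qquad\text{and}\qquad\gamma\ge\frac{\xi}{mK}.
\end{equation}
Suppose first that $\gamma>s(Y)/K$. Let $g\in Y_a$ have share $s(Y)$, let $h$ be the most valuable good for $a$ in $Y_a$, and take $\xi=v_a(g)/v_a(h)$. Then $\xi/m\le s(Y)\le\xi$, and Step~2 of Algorithm~\ref{alg:main} ensures $s(Y)>G/(4m)$. This gives \eqref{eq:charge}. Otherwise take $\xi=\sigma$ from Lemma~\ref{lem:round}, so that $\gamma\ge\xi/K$. Since the round fails, $(1+G)(1-n\xi)<1$. Hence $G<(1+G)n\xi\le2m\xi$, and \eqref{eq:charge} holds again.

A failed round increases the surplus by at least its gain. By \eqref{eq:discard}, all discards together scale any part of the surplus by a factor of at least $(1-1/(2m))^m\ge1/2$. The surplus is thus always at least half the sum of all earlier gains. Once $\xi$ has been charged $8m^2K$ times, the surplus stays at or above $4m\xi$, and $\xi$ cannot be charged again. Finally, $|\Sigma|\le2nm^2$.
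\end{proof}

\subsection{Bounding rounds with large surplus}

\begin{lemma}[Large surplus]\label{lem:large}
Only $O(nmK\log m)$ failed rounds start with $G\ge1$.
\end{lemma}
\begin{proof}
If such a round had $\gamma\le s(Y)/K$, Lemma~\ref{lem:round} would give $n\sigma\le1/2$ and $P(Z)\ge P(Y)/2\ge P_0$. So $\gamma>s(Y)/K>1/(4mK)$. The discards together multiply the Nash product by at least $(1-1/(4m))^m\ge3/4$, and no round decreases it. By \eqref{eq:mat} it never exceeds $m^nP_0$. The number $J$ of these rounds therefore satisfies $(1+1/(4mK))^J\le\frac43m^n$.
\end{proof}

\subsection{Implementation and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Lemmas~\ref{lem:small} and~\ref{lem:large} give $O(nm^4K)=O(n^4m^{14})$ rounds. A round has $O(n^4)$ iterations and at most $n^2$ rotations. An iteration finds a violation and evaluates at most $m+2$ allocations, using a number of operations polynomial in $n$ and $m$. Every number compared is a share, a Nash product, or a similar expression such as \eqref{eq:round}, and can be computed afresh from $O(n)$ sums of input values. All numbers thus have polynomial bit length. The initial matching and the completion are strongly polynomial as well.
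\end{proof}

\begin{corollary}[Nash welfare under EF1]\label{cor:approx}
If Nash welfare can be approximated within some factor in polynomial time on a class of additive instances, then the same factor can be achieved on that class in polynomial time with a complete EF1 allocation.
\end{corollary}
\begin{proof}
Apply Algorithm~\ref{alg:main} to the output of the approximation algorithm.
\end{proof}

For general additive valuations, \cite[Theorem~3]{bkv} gives a deterministic $1.45$-approximation, and \cite[Theorem~1.1]{vis} gives a randomized $(e^{1/e}-c)$-approximation for a constant $c>0$. Both ratios now hold with exact EF1.

\section{Computing EF1 and nearly Pareto optimal allocations}\label{sec:po}

An allocation $X$ is \emph{fractionally Pareto optimal up to a factor $1+\varepsilon$} if no fractional allocation gives each agent $i$ utility at least $(1+\varepsilon)v_i(X_i)$, with strict inequality for some agent. Given weights $w_i>0$, we call $w_iv_i(g)$ the \emph{bid} of $i$ for $g$ and define the additive \emph{prices} $p(g)=\max_iw_iv_i(g)$.

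\begin{theorem}[EF1 with approximate Pareto optimality]\label{thm:po}
For rational $0<\varepsilon<1$, one can compute in time polynomial in the input length and $1/\varepsilon$ a complete EF1 allocation $X$ and positive weights such that
\begin{equation}\label{eq:po}
p(X_i)\le(1+\varepsilon)\,w_iv_i(X_i)\qquad\text{for every }i.
\end{equation}
The allocation is fractionally Pareto optimal up to a factor $1+\varepsilon$, and it approximates the maximum Nash welfare within $(1+\varepsilon)e^{1/e}$.
\end{theorem}

We start from an approximate market equilibrium and again repair it by passing tokens. The prices take over the role of the chains in preventing errors from compounding.

\subsection{An approximate equilibrium}

The next lemma is a variant of the approximate equilibrium of~\cite{bkv}. We prove it in the form that we need.

\begin{lemma}[Approximate equilibrium]\label{lem:market}
Suppose that a positive allocation exists, and let $0<\delta\le1/m$. In time polynomial in the input length and $1/\delta$, one can compute a complete allocation $Y$ and positive weights such that, for all $i$ and all $g\in Y_i$,
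\[
w_if_i(Y_i)\le1\le w_iv_i(Y_i),\qquad p(g)\le(1+\delta)w_iv_i(g).
\]
\end{lemma}
\begin{proof}
Start from $X^{\mathrm{mat}}$, with weights under which each matched good is held by a highest bidder (Appendix~\ref{app}). Give every other good to a highest bidder, and scale all weights so that $\min_iw_iv_i(Y_i)=1$. While some $j$ has $w_jf_j(Y_j)>1$, proceed as follows. If $j$ is not a highest bidder for some good of $Y_j$, move that good to a highest bidder. Otherwise divide $w_j$ by $1+\delta$.

A move leaves $j$ a weighted utility above $1$. So does a division, by \eqref{eq:slack} and $\delta\le1/m$. Prices never rise, and $w_j$ is divided only when $j$ is a highest bidder for all its goods. Hence the price inequality is preserved too. Between two divisions each good moves at most once. The initial weights have polynomial bit length and $w_j\ge1/v_j(M)$ throughout, so the number of divisions and the bit lengths are polynomial in the input length and $1/\delta$.
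\end{proof}

\subsection{Repairing the equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:po}]
The weighted sum of utilities in any fractional allocation is at most $p(M)$. So \eqref{eq:po} implies the Pareto guarantee. By Appendix~\ref{app}, we may assume that a positive allocation exists. Apply Lemma~\ref{lem:market} with $\delta=\varepsilon/(200n^2m)$, and rescale the valuations so that all weights equal $1$. Then $v_i\le p$ for every $i$. Write $f_p$ for the residual under $p$, so that $f_i\le f_p$.

\smallskip\noindent\textbf{Two thresholds.}
Let $e_j$ be the most valuable good for $j$ in $Y_j$, and let $Q_j=Y_j-e_j$. For $S\subseteq Y_j$, the open interval $(v_j(S),p(S))$ contains at most one integer power of $1+\delta$. We can therefore choose
\[
\tau\in\{(1+\delta)^{-q}:0\le q\le n\},\qquad T\in\{(1+\delta)^q:1\le q\le n+1\}
\]
such that no interval $(v_j(Q_j),p(Q_j))$ contains $\tau$ and no interval $(v_j(Y_j),p(Y_j))$ contains $T$. Put $\Delta=T-\tau\le5n\delta=\varepsilon/(40nm)$. Then
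\begin{equation}\label{eq:thresholds}
\tau\ge1/2,\qquad\tau/m\ge3\Delta,\qquad(1-1/m)T\le\tau.
\end{equation}

We maintain a complete allocation $X$, initially $Y$, in which each agent $j$ is designated as active or settled. An \emph{active} agent holds a core $C$ with $\tau\le v_j(C)\le p(C)\le T$, and possibly one token $e$ with $v_j(e)\ge\Delta$. A \emph{settled} agent has $v_j(X_j)\ge T$ and $f_p(X_j)\le\tau$.

If $v_j(Q_j)\ge\tau$, then $j$ starts as active with core $Q_j$ and token $e_j$. Indeed, $p(Q_j)\le1+\delta\le T$ and $v_j(e_j)\ge\tau/m$. Otherwise $p(Q_j)\le\tau$. In that case $j$ starts as settled if $v_j(Y_j)\ge T$. If not, then $p(Y_j)\le T$, and $j$ starts as active with core $Y_j$ and no token. We next rotate cores among the active agents, leaving the tokens in place, until the envy graph of the cores is acyclic. This preserves all the conditions and takes at most $n^2$ rotations.

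\smallskip\noindent\textbf{Removing a violation.}
Every bundle has $f_p\le T$. The bundles of settled agents and of active agents without a token have $f_p\le\tau$, the latter by \eqref{eq:slack} and \eqref{eq:thresholds}. All utilities are at least $\tau$, and settled agents and token holders have utility at least $T$. So if $i$ strongly envies $X_j$, then $i$ is active without a token, and $j$ is active with a core $C$ and a token $e$. Also $v_i(C)>v_i(X_i)\ge\tau$, so $i$ envies the core of $j$ and $p(C)-v_i(C)\le\Delta$.

Let $h$ have the highest price in $C$, so that $p(h)\ge\tau/m\ge3\Delta$. From $v_i(C-h+e)>\tau$ and $v_i(C)\le T$ we obtain
\begin{equation}\label{eq:pass}
v_i(h)\ge p(h)-\Delta\ge\Delta,\qquad v_i(e)>v_i(h)-\Delta\ge p(h)-2\Delta\ge\Delta.
\end{equation}
There are two cases.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item If $v_j(C-h+e)\ge T$, give $h$ to $i$ as its token and declare $j$ settled. This is valid because $f_p(C-h+e)\le p(C-h)\le(1-1/m)T\le\tau$.
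\item Otherwise give $e$ to $i$ as its token. Here $v_j(e)<v_j(h)+\Delta\le p(h)+\Delta$, so \eqref{eq:pass} gives $v_i(e)>v_j(e)-3\Delta$.
\end{enumerate}
In case (i), regard $h$ as the continuation of the token $e$. The envy graph of the active agents' cores only loses vertices, and each step moves a token backwards along one of its edges. Each token thus moves fewer than $n$ times, and $X$ is EF1 after at most $n^2$ steps.

\smallskip\noindent\textbf{Efficiency.}
By induction on $q$, a token $e$ that is held by $i$ after $q$ moves has $p(e)\le(1+\delta)(v_i(e)+3q\Delta)$. An initially active agent ends with a subset of one core, whose price exceeds its value by at most $\Delta$, and at most one good that it held as a token. Hence
\[
p(X_i)\le(1+\delta)\bigl(v_i(X_i)+4n\Delta\bigr)\le(1+\delta)(1+8n\Delta)v_i(X_i)\le(1+\varepsilon/4)v_i(X_i).
\]
Initially settled agents satisfy this by Lemma~\ref{lem:market}. This proves \eqref{eq:po}.

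For the welfare bound we use~\cite[Lemma~1]{bkv}: if all agents have the same additive valuation $p$, and $f_p(X_j)\le(1+\eta)p(X_i)$ for all $i,j$, then $X$ approximates the maximum Nash welfare within $e^{(1+\eta)/e}$. Here $T/\tau\le1+2\Delta$, so we may take $\eta=2\Delta$. Since $v_i\le p$, the ratio under the true valuations is at most $(1+\varepsilon/4)e^{(1+2\Delta)/e}\le(1+\varepsilon)e^{1/e}$.
\end{proof}

\section{An application to envy-freeness up to any \texorpdfstring{$k$}{k} goods}\label{sec:efkx}

An allocation is \emph{$\alpha$-EF$k$X} if $v_i(X_i)\ge\alpha\,v_i(X_j\setminus D)$ for all agents $i,j$ and all $D\subseteq X_j$ with $|D|=\min\{k,|X_j|\}$. Let
\[
c_k=\frac{1+\sqrt{4k^2+1}}{2k}.
\]
Amanatidis et al.~\cite{akmv} obtain EF1 and $(1/c_k)$-EF$k$X by a pseudo-polynomial local search on a penalized Nash product. Their polynomial-time version of this search loses exact EF1. With exact EF1, they reach the smaller factor $(k+\sqrt{k^2+4}-2)/(2k)$ in polynomial time. For $k=2$ the two factors are about $0.781$ and $0.707$. Since our conversion loses nothing, it can be run after every step of their search. The objective and the EF$k$X estimate below are theirs.

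\begin{theorem}[EF1 with approximate EF$k$X]\label{thm:efkx}
For every $k\ge2$ and rational $0<\varepsilon<1$, a complete allocation that is EF1 and $((1-\varepsilon)/c_k)$-EF$k$X can be computed in time polynomial in the input length and $1/\varepsilon$.
\end{theorem}
\begin{proof}
We may assume that $k<m$ and, by Appendix~\ref{app}, that a positive allocation exists. Put $\eta=\varepsilon/(16m)$, and let $c$ be a multiple of $\eta$ in $[c_k,c_k+\eta]$. Define $\Psi(X)=P(X)/c^{\sum_i|X_i|}$.

Start from $X^{\mathrm{mat}}$, which is EF1. Suppose that moving one good between two bundles, or between a bundle and the charity, multiplies $\Psi$ by more than $1+\eta$. Make this move, and then run Algorithm~\ref{alg:main} on the instance formed by the allocated goods. The conversion keeps the set of allocated goods and does not decrease $\Psi$. By \eqref{eq:mat}, the process stops after $O(n\log m/\eta)$ moves at an EF1 allocation $X$. Output its completion $X'$, which is EF1.

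Consider a bundle $X_j$ with more than $k$ goods. Dropping a good does not multiply $\Psi$ by more than $1+\eta$, so each share in $X_j$ is at least $1-(1+\eta)/c\ge1-1/c_k-\eta$. Since $k(1-1/c_k)=1/(1+c_k)\ge1/3$, any set $D$ of $k$ goods in $X_j$ has total share at least
\[
d=\frac1{1+c_k}-m\eta\ge\frac14.
\]
For $i\ne j$, inequality \eqref{eq:transfer} holds with $\lambda=\eta$, and $1-z_g\ge d$ for $g\in X_j\setminus D$. Summing gives
\[
\frac{v_i(X_j\setminus D)}{v_i(X_i)}\le\frac{1-d+m\eta}{d}\le c_k+16m\eta=c_k+\varepsilon.
\]
For $i=j$ this bound is trivial. It covers the bundles of $X'$ that are bundles of $X$. Every other bundle of $X'$ is a set $S+g$ as in Lemma~\ref{lem:complete}. Adding $g$ to $X_i$ does not multiply $\Psi$ by more than $1+\eta$, so $v_i(g)\le(c(1+\eta)-1)v_i(X_i)$. Thus $v_i(S+g)\le c(1+\eta)v_i(X'_i)\le(c_k+\varepsilon)v_i(X'_i)$. Finally, $c_k+\varepsilon\le c_k/(1-\varepsilon)$.
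\end{proof}

\section*{Declaration of Use of Generative AI}

This paper, including its proofs, was written by an AI system, Claude.

\appendix
\section{Matchings and agents of zero utility}\label{app}

All matchings below lie in the bipartite graph that joins $i$ to $g$ when $v_i(g)>0$.

\paragraph{Matchings of maximum product.}
A matching of maximum product that covers one side of the graph can be found by successive best augmenting paths, using Bellman--Ford with products in place of sums. The number of operations depends only on $n$ and $m$, and each label is a product of polynomially many values and their inverses.

Let $g_i$ be the good matched to $i$. For each matched agent $i$ and each other agent $l$ with $v_l(g_i)>0$, draw an edge from $l$ to $i$ with label $v_l(g_i)/v_i(g_i)$. A cycle whose labels multiply to more than $1$ would improve the matching. So we can define $w_i$ as the largest product along a path ending at $i$, where the empty path has product $1$. Then $w_iv_i(g_i)\ge w_lv_l(g_i)$ for all $l$, so each matched good is held by a highest bidder.

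\paragraph{Instances without a positive allocation.}
Take a maximum matching. Let $N_0$ and $M_0$ be the agents and goods reachable from unmatched agents by alternating paths, and let $N_1=N\setminus N_0$ and $M_1=M\setminus M_0$. The agents of $N_0$ value $M_1$ at zero. The set $M_0$ is matched into $N_0$, with $|M_0|<|N_0|$, and $N_1$ is matched into $M_1$.

Allocate $M_0$ to $N_0$ by a matching of maximum product that covers $M_0$. If $N_1\ne\varnothing$, solve the instance $(N_1,M_1)$, which has a positive allocation. Otherwise nobody values $M_1$, and we give it to an unmatched agent. Each agent of $N_0$ holds at most one good or only worthless goods, and it values the bundles of $N_1$ at zero. The EF1 and EF$k$X guarantees therefore extend to the whole instance.

For Theorem~\ref{thm:po}, give $N_0$ the weights constructed above, multiplied by a common factor large enough that no agent of $N_1$ outbids the holder of a good in $M_0$. The prices on $M_1$ do not change, and $p(X_i)=w_iv_i(X_i)$ for $i\in N_0$. So \eqref{eq:po} holds for all agents. The maximum Nash welfare is zero, which makes the welfare claim trivial.

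\end{document}
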